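\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cMb}{\overline{\mathcal{M}}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cDiv}{\mathcal{D}iv}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\cd}{cd}
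\DeclareMathOperator{\Tr}{Tr}

\title{Connectedness of tropical realizability loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the tropicalization of an irreducible family of curves with divisors that dominates $\cM_g$ is pure-dimensional and connected in codimension one over the locus of tropical curves with vertex weights at most one. This holds in every characteristic, including mixed characteristic, and it applies to divisors of every rank. For complex canonical divisors we remove the restriction on the weights, both for the Hodge bundle and for each component of each stratum. This answers a question of M\"oller, Ulirsch and Werner. The main ingredient is a connectedness theorem: in every proper irreducible variety that surjects onto $\Mb_{g,n}$, the preimage of the union of the one-dimensional boundary strata is connected. We also show that formal sections of vector bundles along this union are algebraic.
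\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The \emph{realizability problem} for divisors asks which pairs $(\Gamma,D)$, consisting of a tropical curve and an effective divisor, are specializations of algebraic divisors of a prescribed kind. M\"oller, Ulirsch and Werner \cite{MUW} solved it for canonical divisors in equicharacteristic zero. They showed that the realizable pairs form a cone complex of pure dimension $4g-4$. They also checked that this complex is connected in codimension one over the complete graph $K_4$, and asked whether this is true in general \cite[Section~6.1]{MUW}.

For divisors of arbitrary rank no realizability criterion is known, see \cite[Section~10]{BJ} and \cite{Car}. In this article we answer the above question by a method that needs no criterion. It therefore gives a structure theorem for realizability loci in every rank and every characteristic.

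\subsection*{Realizability of divisors of arbitrary rank}
Let $K$ be either an algebraically closed field with the trivial valuation, or a complete discretely valued field with algebraically closed residue field. For $g\geq 2$ let $\cDiv_{g,d}$ be the moduli space of smooth curves of genus $g$ with an effective divisor of degree $d$, and let $\Div_{g,d}^{trop}$ be its tropical analogue, as in \cite{MUW}. For a substack $Z$ of $\cDiv_{g,d}$ over $K$ we write
\[
\trop(Z)\subseteq \Div_{g,d}^{trop}
\]
for its \emph{realizability locus}, the set of specializations of points of $Z$ over non-Archimedean extensions of $K$. We denote by $\trop(Z)^{\leq 1}$ the open subset where all vertex weights of $\Gamma$ are $0$ or $1$. It accounts in particular for all divisors in $Z$ on Mumford curves.

\begin{mainthm}\label{main:dominant}
Let $Z\subseteq\cDiv_{g,d}$ be a geometrically irreducible closed substack that dominates $\cM_g$. Then $\trop(Z)^{\leq 1}$ is pure of dimension $\dim Z$ and connected in codimension one.
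\end{mainthm}

For example, $Z$ may be the projectivized Hodge bundle, one of the pluricanonical bundles studied in \cite{RS}, or a dominant component of the locus of divisors of rank at least $r$. In the last case, and in characteristic zero, any two realizable divisors of degree $d$ and rank $r$ on general tropical curves can be deformed into each other through realizable divisors, crossing only walls of codimension one (Corollary~\ref{cor:BN}). The theorem becomes false if vertices of weight one are excluded (Example~\ref{ex:genus2}).

\subsection*{The Hodge bundle and its strata}
For complex canonical divisors no restriction on the weights is needed, and we can also treat the strata that do not dominate $\cM_g$.

\begin{mainthm}\label{main:strata}
Let $K=\CC$ with the trivial valuation. The realizability locus in the tropical Hodge bundle is connected in codimension one. More generally, let $\cQ$ be a connected component of a stratum $\PP\Omega\cM_g(m_1,\dots,m_n)$ of holomorphic differentials. Then $\trop(\cQ)$ is pure of dimension $2g-2+n$ and connected in codimension one.
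\end{mainthm}

\subsection*{A connectedness theorem for the moduli space of curves}
The closures of the one-dimensional strata of $\Mb_{g,n}$ are called \emph{F-curves}. They correspond to the walls of $M_{g,n}^{trop}$. Theorem~\ref{main:dominant} rests on the following result, which holds over any algebraically closed field.

\begin{mainthm}\label{main:connected}
Let $3g-3+n\geq 1$, and let $Y$ be a proper irreducible variety with a surjective morphism to $\Mb_{g,n}$. Then the preimage in $Y$ of the union of the F-curves is connected.
\end{mainthm}

There is no assumption on the ramification of $Y$. Thus the irreducibility of the solution space of any enumerative problem on the general curve is detected over the F-curves: the normalization of $\Mb_{g,n}$ in this space is irreducible if and only if its restriction to the F-curves is connected.

\subsection*{Formal modular forms}
The same ideas show that compatible expansions along the F-curves always come from a global object.

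\begin{mainthm}\label{main:formal}
Let $3g-3+n\geq 1$, and let $\widehat{\cM}$ be the formal completion of $\cMb_{g,n}$ along the union of the F-curves, over any algebraically closed field. For every vector bundle $E$ on $\cMb_{g,n}$ the restriction map
\[
H^0(\cMb_{g,n},E)\longrightarrow H^0(\widehat{\cM},E)
\]
is bijective.
\end{mainthm}

For powers of the determinant of the Hodge bundle, this says that formal Teichm\"uller modular forms converge. It is an analogue of the theorem of Bruinier and Westerholt-Raum \cite{BR} on formal Siegel modular forms.

\subsection*{Earlier work}
For irreducible subvarieties of a torus, connectedness in codimension one is due to \cite{BJSST} and to Cartwright and Payne \cite{CP}; see \cite{MY} for a refinement. Our descent from a stratum to its boundary follows the idea of their argument. For $M_{g,n}^{trop}$ itself the statement is in \cite[Proposition~4.11]{Cap}. For divisors of rank one, Vargas \cite{Var} studies the corresponding wall-crossing combinatorially. Connectedness of the boundary of strata of differentials is treated in \cite{Boi,DGL,Che25}.

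Unlike torus orbits, the strata of $\Mb_{g,n}$ are in general not affine, and we have to control all of their branched covers. The new ingredient is a criterion for this based on the Hodge index theorem (Lemma~\ref{le:hodge}). For $\Mb_{g,n}$ it reduces to the positivity of one tautological intersection number.

\subsection*{What is not proved}
Our results describe the global structure of realizability loci. They do not give a combinatorial realizability criterion in higher rank, and that problem remains open. Outside of Theorem~\ref{main:strata} we make no claim about tropical curves with a vertex of weight at least two.

\section{Boundaries of finite covers}\label{sec:ends}

Fix an algebraically closed field $k$. A \emph{variety} is an integral separated scheme of finite type over $k$. A \emph{finite cover} is a finite surjective morphism of varieties. Topological properties of a Deligne--Mumford stack, and affineness, refer to its coarse moduli space. Every stack that we consider receives a finite surjective morphism from a scheme.

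\begin{definition}
A variety $U$ is \emph{connected at infinity} if $\overline U\setminus U$ is non-empty and connected for every proper variety $\overline U$ that contains $U$ as an open subset. It is \emph{strongly connected at infinity} if
\begin{enumerate}[(i)]
\item every finite cover of $U$ is connected at infinity; and
\item $U$ contains no complete subvariety of codimension one.
\end{enumerate}
\end{definition}

If $U$ is normal, then by Zariski's connectedness theorem it suffices to test connectedness at infinity on one normal compactification. If $V\to U$ is proper and surjective and $V$ is connected at infinity, then so is $U$. Any two finite covers of $U$ have a common finite cover. Hence a finite cover of $U$ is strongly connected at infinity if and only if $U$ is.

\subsection{A criterion from the Hodge index theorem}

\begin{lemma}\label{le:hodge}
Let $X$ be a normal projective variety of dimension $N\geq 2$, and let $U\subset X$ be open and dense with connected complement $\partial$. Suppose that there are a $\QQ$-Cartier divisor $B$ supported on $\partial$ and a product $\Omega$ of $N-2$ nef classes such that
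\begin{equation}\label{eq:positive}
B^2\cdot\Omega>0\,.
\end{equation}
Then every finite cover of $U$ is connected at infinity.
\end{lemma}

\begin{proof}
It suffices to treat a normal cover $V\to U$. Let $\pi\colon Y\to X$ be the normalization of $X$ in $k(V)$. Suppose that $\pi^{-1}(\partial)=Z_1\sqcup Z_2$ with both $Z_i$ closed and non-empty.

For $x\in\partial$ the henselization of $\cO_{X,x}$ is a normal domain. Over it, $Y$ splits into two finite schemes, the $i$-th of which contains the points of $Z_i$ above $x$. Let $d_i(x)$ be the generic degree of the $i$-th piece. It is positive for $x\in\pi(Z_i)$. The splitting is defined over an \'etale neighbourhood of $x$, and after shrinking this neighbourhood the $i$-th piece contains the whole preimage of $Z_i$. Thus $d_i$ is locally constant on $\partial$, and so it is a positive constant.

Write $\pi^*B=B_1+B_2$ with $B_i$ supported on $Z_i$. Both summands are $\QQ$-Cartier, and $\pi_*B_i=d_iB$. Since their supports are disjoint, the projection formula gives
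\[
B_1\cdot B_2\cdot\pi^*\Omega=0,\qquad
B_i^2\cdot\pi^*\Omega=B_i\cdot\pi^*B\cdot\pi^*\Omega=d_i\,B^2\cdot\Omega>0\,.
\]
After a small perturbation and rescaling, the factors of $\pi^*\Omega$ are very ample. They cut out an irreducible surface in $Y$ on which $B_1$ and $B_2$ are orthogonal classes of positive square. This contradicts the Hodge index theorem.
\end{proof}

\begin{proposition}\label{prop:basic}
The following varieties are strongly connected at infinity:
\begin{enumerate}[(i)]
\item affine varieties of dimension at least two;
\item products of two non-proper quasi-projective varieties;
\item $\Gm$-torsors over non-proper quasi-projective varieties.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The complement of a non-empty affine open subset of a proper variety has pure codimension one, and it is connected if the dimension is at least two \cite[II.3.1 and II.6.2]{Har70}. Finite covers of affine varieties are affine, and affine varieties contain no complete curves.

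(ii) We may assume that both factors are normal. Choose normal projective compactifications $X_1,X_2$, of dimensions $N_1,N_2$, whose boundaries are the supports of effective Cartier divisors $B_1,B_2\neq 0$. The boundary of $X_1\times X_2$ is connected. For ample classes $H_i$ on $X_i$ put $\Omega=H_1^{N_1-1}H_2^{N_2-1}$. Then $B_i^2\cdot\Omega=0$ and $B_1\cdot B_2\cdot\Omega>0$, so Lemma~\ref{le:hodge} applies to $B_1+B_2$. A complete subvariety of the product lies in the product of its two projections, so it has codimension at least two.

(iii) We may assume that the base $T$ is normal. Choose a normal projective compactification $\overline T$, with boundary the support of an effective Cartier divisor, to which the torsor extends as a line bundle $L$. The boundary of the torsor in $\PP(\cO\oplus L)$ is connected. Let $B_1$ be the zero section and $B_2$ the pullback of the boundary of $\overline T$. Let $\Omega$ be the pullback of $H^{\dim T-1}$ for an ample class $H$. Then $B_2^2\cdot\Omega=0$ and $B_1\cdot B_2\cdot\Omega>0$, so Lemma~\ref{le:hodge} applies to $B_1+mB_2$ for $m\gg0$. A complete subvariety of the torsor is finite over a complete subvariety of $T$, so it has codimension at least two.
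\end{proof}

\subsection{Moduli of curves}

\begin{proposition}\label{prop:Mgn}
If $3g-3+n\geq 2$, then $M_{g,n}$ is strongly connected at infinity.
\end{proposition}

\begin{proof}
For $g\leq 1$ the space $M_{g,n}$ is affine, so let $g\geq2$. Complete subvarieties of $M_g$ have dimension at most $g-2$ by the theorem of Diaz, which holds in every characteristic by \cite{Loo}. For $n\geq1$ the morphism $M_{g,n}\to M_{g,1}$ is affine. Hence complete subvarieties of $M_{g,n}$ have dimension at most $g-1$, and so codimension at least two.

We claim that on $\cMb_{g,1}$ we have
\begin{equation}\label{eq:number}
\delta_{irr}^2\cdot\psi_1^{3g-4}\;\geq\;\frac{c_{g-2}}{6}\;>\;0,\qquad\text{where } c_h=\frac1{24^h\,h!}\,.
\end{equation}
These intersection numbers do not depend on the characteristic, since $\cMb_{g,n}$ is smooth and proper over $\mathbb Z$. The class $\psi_1$ on $\cMb_{g,1}$ is nef in every characteristic \cite[Theorem~0.4]{Kee}.

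Let $\xi\colon\cMb_{g-1,3}\to\cMb_{g,1}$ glue the points $2$ and $3$. Then $\delta_{irr}=\frac12\xi_*1$, and by \cite[Lemma~3.2]{AC}
\[
\xi^*\delta_{irr}=\delta_{irr}-\psi_2-\psi_3+\Delta,
\]
where $\Delta$ is the sum of the boundary divisors whose node separates the points $2$ and $3$. By nefness $\Delta\cdot\psi_1^{3g-4}\geq0$. The Witten--Kontsevich theorem \cite{Wit,Kon} and the string equation give $\langle\tau_{3h-2+m}\,\tau_0^m\rangle_h=c_h$. Using also the dilaton equation, we obtain on $\cMb_{g-1,3}$
\begin{align*}
\delta_{irr}\cdot\psi_1^{3g-4}&=\tfrac12\langle\tau_{3g-4}\,\tau_0^4\rangle_{g-2}=\tfrac12\,c_{g-2},\\
\psi_2\cdot\psi_1^{3g-4}&=\langle\tau_{3g-4}\,\tau_1\tau_0\rangle_{g-1}=(2g-2)\,c_{g-1}=\tfrac1{12}\,c_{g-2}.
\end{align*}
The same value holds for $\psi_3$. Since $\frac12(\frac12-\frac2{12})=\frac16$, this proves \eqref{eq:number}.

Now let $n\geq1$. The boundary of $\Mb_{g,n}$ is connected, because all its components meet the irreducible divisor $\delta_{irr}$. Let $p\colon\Mb_{g,n}\to\Mb_{g,1}$ be the forgetful map and let $H$ be ample. By \eqref{eq:number}, the classes $B=p^*\delta_{irr}$ and $\Omega=p^*\psi_1^{3g-4}\cdot H^{n-1}$ satisfy \eqref{eq:positive}, and Lemma~\ref{le:hodge} applies.

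Finally let $V\to M_g$ be a finite cover. A component of $V\times_{M_g}M_{g,1}$ that dominates $M_{g,1}$ is a finite cover of $M_{g,1}$, and it is proper and surjective over $V$. Hence $V$ is connected at infinity.
\end{proof}

\subsection{Strata of holomorphic differentials}
In this subsection $k=\CC$. Let $\mu=(m_1,\dots,m_n)$ be a tuple of non-negative integers with sum $2g-2$, where $n\geq1$. The projectivized stratum $\PP\Omega\cM_{g,n}(\mu)$ with labelled points is smooth of dimension $2g-2+n$. We use the following theorem of Mondello \cite{Mon}: for $g\geq2$, the Dolbeault cohomology of any holomorphic vector bundle on this stratum, or on a finite \'etale cover of it, vanishes in degrees greater than $g$.

\begin{proposition}\label{prop:holo}
A component of $\PP\Omega\cM_{g,n}(\mu)$ is not proper. If its dimension $N$ is at least two, it is strongly connected at infinity.
\end{proposition}

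\begin{proof}
If $g=1$ or $(g,n)=(2,1)$, the stratum is finite over $M_{1,n}$ or over $M_2$, and so it is affine. In all other cases $N\geq g+2$. After adding a level structure, the component becomes a smooth quasi-projective variety $U$. For every holomorphic vector bundle on $U$, the cohomology vanishes in degrees $N-1$ and $N$. By Serre duality \cite{Ser}, the manifold $U$ is not compact and $H^1_c(U,E)=0$ for every holomorphic vector bundle $E$. Consequently:
\begin{itemize}
\item[$(*)$] A holomorphic section of $E$ defined outside a compact set agrees, outside a larger compact set, with a global holomorphic section.
\end{itemize}

Suppose that $D\subset U$ is a complete prime divisor. Applying $(*)$ to the section $1$ of $\cO(-D)$ gives a holomorphic function that vanishes on $D$ and equals $1$ on a non-empty open set. This is impossible.

Next let $\pi\colon V\to U$ be a normal finite cover that is not connected at infinity. Outside the preimage of a compact set there is then a locally constant function $e$ on $V$ that takes both values $0$ and $1$ outside every compact set. Choose an algebraic vector bundle $E$ with a surjection $q\colon E\to\pi_*\cO_V$. Outside a compact set, $v\mapsto\Tr(e\,q(v))$ is a section of $E^\vee$. By $(*)$ it extends to a global section $s$.

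Let $U_0\subseteq U$ be the Zariski open set over which $\pi$ is \'etale. On $U_0$ the section $s$ annihilates the subbundle $\ker q$, by the identity theorem. The trace form is non-degenerate over $U_0$. Hence $s=\Tr(\widetilde e\,q(\cdot))$ for a holomorphic function $\widetilde e$ on the connected manifold $\pi^{-1}(U_0)$, and $\widetilde e=e$ outside a compact subset of $V$. Thus $\widetilde e$ equals $0$ on one non-empty open set and $1$ on another, a contradiction.
\end{proof}

\section{The connectedness theorem}\label{sec:connected}

\subsection{Descent along a stratification}
We say that a scheme of pure dimension $j$ is \emph{linked} if any two irreducible components that meet are joined by a chain of components in which consecutive members intersect in dimension at least $j-1$.

\begin{lemma}\label{le:local}
Let $W$ be a normal integral scheme of dimension $N$. Suppose that $W$ is proper over $k$, or proper and flat over a complete discrete valuation ring with residue field $k$. Let $A\subseteq W_k$ be a locally closed subset which, \'etale locally on $W$ near each of its points, is the zero set of $c$ functions. Then all components of $A$ have dimension at least $N-c$. If $\dim A=N-c$, then $A$ is linked.
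\end{lemma}

\begin{proof}
The first assertion is Krull's principal ideal theorem. Since $W$ is normal and excellent, its completed local ring at a closed point is a domain of dimension $N$. By Grothendieck's connectedness theorem \cite[XIII, Th\'eor\`eme~2.1]{SGA2}, any two components of the zero set of $c$ elements of such a ring are joined by a chain of components with consecutive intersections of dimension at least $N-c-1$. Apply this at a common closed point of two components of $A$.
\end{proof}

\begin{lemma}\label{le:descent}
Let $P$ be a connected proper $k$-scheme with closed subsets
\[
P_1\subseteq P_2\subseteq\dots\subseteq P_N=P.
\]
Suppose that for each $j\geq2$ the set $P_j\setminus P_{j-1}$ is pure of dimension $j$ and linked, and that its irreducible components are strongly connected at infinity. Then $P_1$ is connected.
\end{lemma}

\begin{proof}
Assume that $P_j$ is connected, where $j\geq 2$, and write $P_{j-1}=A\sqcup A'$ with $A,A'$ closed. For each irreducible component $V$ of $P_j\setminus P_{j-1}$, the boundary $\overline V\setminus V\subseteq P_{j-1}$ is non-empty and connected. So it lies in exactly one of $A$ and $A'$. We assign $V$ to this set.

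If $V\cap V'$ has a component of dimension $j-1$, then this component is not complete. Its closure therefore contains a point of both boundaries, and $V$ and $V'$ are assigned to the same set. By linkedness, the same holds whenever $V$ and $V'$ meet. Adding to $A$ and $A'$ the components assigned to them thus decomposes $P_j$ into two disjoint closed sets. Hence $A$ or $A'$ is empty, and the lemma follows by descending induction.
\end{proof}

Let $\cX$ be a smooth proper connected Deligne--Mumford stack with a normal crossings divisor, and let $X$ be its coarse space. Denote by $X_j$ the closed set of points that lie on at least $\dim X-j$ local branches of the divisor. The \emph{strata} of dimension $j$ are the connected components of $X_j\setminus X_{j-1}$.

\begin{theorem}\label{thm:general}
Suppose that all strata of $X$ of dimension at least two are strongly connected at infinity. Let $F\subseteq X$ be a closed union of strata that contains $X_1$. Then for every proper variety $Y$ with a surjective morphism to $X$, the preimage of $F$ is connected.
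\end{theorem}

\begin{proof}
By Stein factorization we may assume that $Y\to X$ is finite. We are free to replace $Y$ by a finite cover, so we may also assume that $Y$ is normal and that the map lifts to $\cX$.

Put $N=\dim X$ and let $P_j$ be the preimage of $X_j$. The set $P_j\setminus P_{j-1}$ has dimension at most $j$, and it is \'etale locally cut out by $N-j$ functions. By Lemma~\ref{le:local} it is pure of dimension $j$ and linked. Each of its components is therefore a finite cover of a stratum. By Lemma~\ref{le:descent}, the set $P_1$ is connected.

The preimage of $F$ is the union of $P_1$ and some components of the sets $P_j\setminus P_{j-1}$ with $j\geq2$. The closure of each such component meets $P_{j-1}$. By induction on $j$, all of them lie in the connected component of the preimage of $F$ that contains $P_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:connected}]
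A stratum of $\Mb_{g,n}$ has a finite cover of the form $\prod_v M_{g_v,n_v}$, and no factor of positive dimension is proper. Suppose that the stratum has dimension at least two. If at least two factors have positive dimension, it is strongly connected at infinity by Proposition~\ref{prop:basic}(ii). Otherwise this follows from Proposition~\ref{prop:Mgn}. Hence Theorem~\ref{thm:general} applies to $\Mb_{g,n}$, and we take $F=X_1$.
\end{proof}

\subsection{Multi-scale differentials}
From now on $F\subset\Mb_g$ denotes the closed locus of stable curves all of whose components have geometric genus at most one. It is a union of strata and contains the F-curves.

Let $k=\CC$ and $g\geq2$, and let $\cQ$ be a component of a holomorphic stratum $\PP\Omega\cM_{g,n}(\mu)$. We recall the following facts from \cite{BCGGM}, see also \cite[Section~4]{CMZ}. The multi-scale compactification $\Xi$ of $\cQ$ is a smooth proper Deligne--Mumford stack with normal crossings boundary, and it maps to $\cMb_{g,n}$. Each stratum of $\Xi$ belongs to an enhanced level graph. It is a finite cover of a component of the space of twisted differentials compatible with this graph, taken modulo scaling on each level. Such a twisted differential is a tuple of differentials $\eta_v$ of prescribed types, one for each vertex, subject to homogeneous linear conditions on the residues within each level.

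We also use Chen's theorem \cite{Che24} that projectivized strata of differentials with at least one pole are affine.

\begin{proposition}\label{prop:multiscale}
Let $S$ be a stratum of $\Xi$.
\begin{enumerate}[(i)]
\item If $\dim S\geq1$, then $S$ is not proper.
\item If $\dim S\geq2$, then $S$ is strongly connected at infinity.
\item If $\dim S\leq1$, then $S$ maps to $F$.
\end{enumerate}
\end{proposition}

\begin{proof}
The residue conditions only involve vertices at which $\eta_v$ has a pole. On each level, consider the tuples of differentials at these vertices that satisfy the conditions, modulo a common scalar. They form a closed substack of a torus torsor over a product of projectivized meromorphic strata. By Chen's theorem this space is affine.

Therefore, up to finite covers, $S$ is a $\Gm^s$-torsor over a product
\[
Q_1\times\dots\times Q_m\times A.
\]
Here the $Q_i$ are components of the projectivized strata at the holomorphic vertices, $A$ is affine, and the torus records the remaining relative scales within the levels. No factor of positive dimension is proper, which gives (i). For (ii), use Proposition~\ref{prop:basic}(iii) if $s\geq1$. If $s=0$, use Proposition~\ref{prop:basic}(i), Proposition~\ref{prop:basic}(ii) or Proposition~\ref{prop:holo}, according to which factors have positive dimension.

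For (iii), suppose that a vertex $v$ has genus $h\geq2$. In period coordinates we can vary $2h$ absolute periods of $\eta_v$ while keeping its residues and all other differentials fixed. Hence $\dim S\geq 2h-1\geq3$.
\end{proof}

\section{Formal sections along the F-curves}\label{sec:formal}

This section is not used in the rest of the article. We write $\cd(U)$ for the coherent cohomological dimension of a scheme $U$. It is the maximum over the reduced irreducible components, and it is unchanged under finite covers \cite[Section~1]{Har68}.

Let $X$ be a smooth projective variety of dimension $N$, and let $\widehat X$ be its completion along a connected closed subset $A$. We use two known results.
\begin{itemize}
\item \emph{Formal duality} \cite[III.3.3]{Har70}. For a vector bundle $E$, the restriction $H^0(X,E)\to H^0(\widehat X,E)$ is dual to $H^N_A(X,E^\vee\otimes\omega_X)\to H^N(X,E^\vee\otimes\omega_X)$.
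\item \emph{The theorem of B\u adescu and Schneider} \cite{BS}. If the preimage of $A$ is connected in every proper variety that surjects onto $X$, then $k(X)$ is algebraically closed in the field of formal rational functions on $\widehat X$.
\end{itemize}

\begin{lemma}\label{le:cd}
Let $X$ be a smooth projective variety of dimension $N\geq2$, and let $\partial\subset X$ be a divisor such that $U=X\setminus\partial$ is strongly connected at infinity. Suppose that \eqref{eq:positive} holds for some $B$ supported on $\partial$ and some product $\Omega$ of nef classes. Then $\cd(U)\leq N-2$.
\end{lemma}

\begin{proof}
We may assume that the factors of $\Omega$ are ample. Let $D_1,\dots,D_p$ be the components of $\partial$. The symmetric matrix $(D_i\cdot D_j\cdot\Omega)$ has non-negative entries off the diagonal, and it is irreducible because $\partial$ is connected. Its largest eigenvalue $\beta$ is positive by \eqref{eq:positive}. By the Perron--Frobenius theorem, $\beta$ has an eigenvector $(w_i)$ with positive entries.

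Let $\widehat X$ be the completion along $\partial$, and let $L$ be very ample. A non-zero section $s\in H^0(\widehat X,L^m)$ has finite vanishing order $a_j$ along each $D_j$, since $\widehat X$ is regular and connected. It defines a section of $L^m(-\sum a_jD_j)$ whose restriction to every $D_i$ is non-zero. Thus $(mL-\sum_j a_jD_j)\cdot D_i\cdot\Omega\geq0$ for all $i$. Summing with the weights $w_i$ gives
\[
\beta\sum_j w_ja_j\;\leq\; m\sum_i w_i\,L\cdot D_i\cdot\Omega\,.
\]
So $a_1<Cm$ for an integer $C$ independent of $s$ and of $m\geq1$. It follows that $H^0(\widehat X,L^m)$ injects into the space of sections of $L^m$ on the divisor $CmD_1$. Therefore
\[
\dim H^0(\widehat X,L^m)=O(m^N).
\]

Now take $s\in H^0(\widehat X,L)$ and $0\neq u\in H^0(X,L)$. If $s/u$ were transcendental over $k(X)$, then $H^0(\widehat X,L^m)$ would contain the direct sum $\bigoplus_i s^iH^0(X,L^{m-i})$, whose dimension grows like $m^{N+1}$. So $s/u$ is algebraic over $k(X)$. The hypothesis of the theorem of B\u adescu and Schneider holds by Stein factorization, and thus $s$ is a rational section of $L$. It is regular along $\partial$, so its polar divisor is a complete divisor in $U$, and hence empty. We conclude that $H^0(X,L)=H^0(\widehat X,L)$ for every very ample $L$.

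Apply this to $\omega_X\otimes L^m$ for $m\gg0$. By formal duality, the map $H^N_\partial(X,L^{-m})\to H^N(X,L^{-m})$ is bijective. Moreover $H^{N-1}(X,L^{-m})=0$. The local cohomology sequence gives $H^i(U,L^{-m})=0$ for $i\geq N-1$. Every coherent sheaf on $U$ is a quotient of a sum of such line bundles, so the claim follows by descending induction on $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:formal}]
We first show that $\cd(S)\leq\dim S-2$ for every product $S=\prod_vM_{g_v,n_v}$ of dimension at least two. This is clear if $S$ is affine.

Suppose that $S$ has two factors of positive dimension, or that $S=M_{h,m}$ with $h\geq2$ and $m\geq1$. The proofs of Propositions~\ref{prop:basic}(ii) and~\ref{prop:Mgn} give classes satisfying \eqref{eq:positive} on $\prod_v\cMb_{g_v,n_v}$. By \cite{KV}, a smooth proper Deligne--Mumford quotient stack with projective coarse space has a finite flat cover by a smooth projective scheme. We apply Lemma~\ref{le:cd} to a connected component of such a cover.

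The remaining case is $S=M_h$. Choose a finite cover $U\to M_h$ that carries a family of curves $\pi\colon C\to U$. Put $q=\cd(U)$ and choose a coherent sheaf $\cG$ with $H^q(U,\cG)\neq0$. Since $R^1\pi_*(\pi^*\cG\otimes\omega_\pi)=\cG$, the Leray spectral sequence gives $H^{q+1}(C,\pi^*\cG\otimes\omega_\pi)\neq0$. Hence $q+1\leq\cd(M_{h,1})\leq 3h-4$, as required.

Now put $N=3g-3+n$. Let $\pi\colon Y\to\cMb_{g,n}$ be a finite flat cover by a smooth projective variety, and let $Y_j$ be the preimage of the union of the strata of dimension at most $j$. For $j\geq2$, the set $Y_j\setminus Y_{j-1}$ is locally cut out by $N-j$ functions, and its cohomological dimension is at most $j-2$. So the cohomology of a coherent sheaf with supports in this set vanishes in degrees greater than $N-2$. Descending induction on $j$ gives
\[
\cd(Y\setminus Y_1)\leq N-2.
\]
By formal duality, every formal section of $\pi^*E$ along $Y_1$ is algebraic.

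A formal section $s$ of $E$ therefore extends to a global section of $\pi_*\pi^*E$. The image of this extension in the vector bundle $\pi_*\pi^*E/E$ vanishes on $\widehat\cM$, and so it vanishes identically. Thus $s$ is algebraic. The restriction map is clearly injective.
\end{proof}

\section{Tropicalization and toroidal models}\label{sec:trop}

A \emph{cell} of dimension $j$ in a generalized cone complex is the image of a relatively open $j$-dimensional polyhedron that lies in the relative interior of one of the cones.

\begin{definition}
A subset $T$ of a generalized cone complex is \emph{pure of dimension $e$} if it is a finite union of cells, each of which lies in the closure of one of the $e$-dimensional ones. It is moreover \emph{connected in codimension one} if the cells can be chosen with the following property. Any two $e$-dimensional cells are joined by a chain of such cells, in which the closures of consecutive members contain a common $(e-1)$-dimensional cell of $T$.
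\end{definition}

Both properties pass to the closure of $T$, and to its image in a quotient by a finite group.

Replacing a trivially valued field $k$ by $k(\!(t)\!)$ does not change realizability loci, because every valued extension of $k$ embeds into a valued extension of $k(\!(t)\!)$. We therefore assume from now on that $K$ is discretely valued, with valuation ring $R$ and residue field $k$.

\subsection{Models}\label{sec:models}
It is convenient to order the points of the divisor. Let $\cX=\cMb_{g,\epsilon^d}$ be Hassett's moduli stack \cite{Has} over $R$ of curves with $d$ points of weight $\epsilon$, where $d\epsilon\leq1$. Its locus of smooth curves is the $d$-fold fibre power $\cC^d_g$ of the universal curve. The tropical moduli space $M^{trop}_{g,\epsilon^d}$ of \cite{Uli1} has quotient $\Div_{g,d}^{trop}$ under the symmetric group, compatibly with tropicalization \cite[Sections~2 and~3]{MUW}.

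The nodal curves and the special fibre together form a normal crossings divisor in the regular stack $\cX$. Its cone complex is
\[
\Sigma=M^{trop}_{g,\epsilon^d}\times\RR_{\geq0}.
\]
The tropicalization of a point is given by the valuations of the local equations of the branches at its reduction. We identify $M^{trop}_{g,\epsilon^d}$ with the slice of $\Sigma$ whose last coordinate is the valuation of a uniformizer.

We use the following standard facts from toroidal geometry \cite{KKMS,ACP,DP}. Given finitely many rational cones in $\Sigma$, there is a subdivision $\Sigma'$ in which their union is a subcomplex. It can be obtained from the barycentric subdivision by a sequence of star subdivisions, and it corresponds to a sequence $\cX'\to\cX$ of blow-ups of regular closed strata. The boundary of $\cX'$ has simple normal crossings, and:
\begin{enumerate}[(a)]
\item The cones $\sigma$ of $\Sigma'$ correspond to the strata $S_\sigma$ of $\cX'$. The codimension of $S_\sigma$ is $\dim\sigma$, and its closure is the union of the $S_\tau$ such that $\sigma$ is a face of $\tau$.
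\item A point of $\cC^d_g$ over a valued extension of $K$ reduces to $S_\sigma$ if and only if it tropicalizes to the relative interior of $\sigma$.
\item Each $S_\sigma$ maps to a stratum of $\cX$ by an affine morphism.
\end{enumerate}
For (c), note that in each blow-up a new stratum is, \'etale locally over an old one, a disjoint union of torus bundles.

Let $Z$ be an irreducible closed substack of dimension $e$ of $\cC^d_g$ over $K$, and put $T=\trop(Z)$. The following lemma is well known, compare \cite[Theorem~1.1]{Uli2}.

\begin{lemma}\label{le:polyhedral}
The set $T$ is the slice of a finite union of rational cones in $\Sigma$ of dimension at most $e+1$. Every dense open substack of $Z$ has the same tropicalization as $Z$.
\end{lemma}

\begin{proof}
By \cite[Theorem~6.5]{dJ} there is an alteration $\widetilde Z$ of the closure of $Z$ in $\cX$ such that $\widetilde Z$ is a regular scheme and the preimage of the boundary has simple normal crossings. Local equations of the branches of the boundary pull back to monomials times units. So there is a map from the cone complex of $\widetilde Z$ to $\Sigma$ that is linear on cones and compatible with tropicalization.

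Every point of $Z$ over a valued field lifts to $\widetilde Z$ after a field extension. Conversely, every point of the slice of the cone complex of $\widetilde Z$ is attained by a monomial valuation on the function field. Hence $T$ is the image of this slice, and all of $T$ is attained over the generic point of $Z$.
\end{proof}

\subsection{From the special fibre to the tropicalization}
Let $W$ be the normalization of the closure of $Z$ in the coarse space of $\cX$. We denote by $P(Z)$ the preimage of $F$ in the special fibre $W_k$.

\begin{proposition}\label{prop:trop}
If $T^{\leq1}$ is non-empty, it is pure of dimension $e$. If moreover $P(Z)$ is connected, then $T^{\leq1}$ is connected in codimension one.
\end{proposition}

\begin{proof}
Choose $\Sigma'$ and $\cX'$ for the cones of Lemma~\ref{le:polyhedral}. Let $W'$ be the normalization of the closure of $Z$ in the coarse space of $\cX'$. Let $P\subseteq W'_k$ be the preimage of $F$, and let $W_\sigma\subseteq W'$ be the preimage of $S_\sigma$.

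Let $I$ be the set of cones of $\Sigma'$ whose relative interior meets $T^{\leq1}$. They have dimension at most $e+1$, and the slices of their relative interiors are cells with union $T^{\leq1}$. Since $W'$ is integral and flat over $R$, every closed point of $W'_k$ is the reduction of a point lying over $Z$. By (b) it follows that
\[
P=\bigsqcup_{\sigma\in I}W_\sigma\,,\qquad W_\sigma\neq\emptyset\ \text{ for all }\sigma\in I.
\]

We claim that $W_\sigma$ is affine for $\sigma\in I$. A stratum of $\cX_k$ over $F$ is a finite quotient of a product, with one factor for each component of the curve. A rational component with two nodes contributes a torus. Any other component has genus $h\leq1$ and $m\geq1$ branches of nodes. It contributes a fibre power of the universal punctured curve over $M_{h,m}$. All these factors are affine, so the claim follows from (c).

Next we show that $W_\sigma$ is pure of dimension $e+1-\dim\sigma$ and linked. \'Etale locally, the coarse space of $\cX'$ is a quotient by a finite group that preserves each boundary component. Taking norms of local equations, we see that $W_\sigma$ is \'etale locally the zero set of $\dim\sigma$ functions. By Lemma~\ref{le:local} it remains to prove
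\[
\dim W_\sigma\leq e+1-\dim\sigma.
\]
We use descending induction on $\dim\sigma$. Let $V$ be a component of $W_\sigma$. If $V$ is a point, the inequality holds because $\dim\sigma\leq e+1$. Otherwise $\overline V\setminus V$ is non-empty of dimension $\dim V-1$, since $V$ is affine. It is contained in the union of the $W_\tau$ for the cones $\tau\in I$ that have $\sigma$ as a proper face. Thus $\dim V-1\leq e-\dim\sigma$, as required.

In particular, if $\dim\sigma\leq e$, then $W_\sigma$ has positive dimension, and so $\sigma$ is a proper face of a cone in $I$. This proves purity.

Now suppose that $P(Z)$ is connected. The map $W'\to W$ is proper and birational and $W$ is normal, so its fibres are connected. Hence $P$ is connected. Let $P_j$ be the union of the $W_\sigma$ with $\sigma\in I$ and $\dim\sigma\geq e+1-j$. The set $P_j\setminus P_{j-1}$ is the topological disjoint union of the $W_\sigma$ of dimension $j$. By Proposition~\ref{prop:basic}(i) and Lemma~\ref{le:descent}, the set $P_1$ is connected.

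Label each point of the finite set $P_0$ by the cone $\sigma$ for which it lies in $W_\sigma$. Every cone in $I$ of dimension $e+1$ occurs as a label. A connected component of $P_1\setminus P_0$ lies in a single $W_\tau$ with $\dim\tau=e$, and $\tau$ is a face of the label of each point of $P_0$ in its closure. Since $P_1$ is connected, any two labels are joined by a chain of labels in which consecutive members share an $e$-dimensional face in $I$.
\end{proof}

\section{The realizability locus}\label{sec:real}

\subsection{Families that dominate the moduli space}

\begin{proof}[Proof of Theorem~\ref{main:dominant}]
After a finite extension of $K$, we may choose a geometrically irreducible component of the preimage of $Z$ in $\cC^d_g$ that surjects onto $Z$. Its tropicalization maps onto $\trop(Z)$. So we replace $Z$ by this component. By Proposition~\ref{prop:trop}, we have to show that $P(Z)$ is non-empty and connected.

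Consider the Stein factorization
\[
W\longrightarrow Y\longrightarrow \Mb_{g,R}.
\]
The scheme $Y$ is integral, it is finite and surjective over $\Mb_{g,R}$, and its generic fibre is geometrically irreducible. Let $Y_F\subseteq Y$ be the preimage of $F$. We saw in the proof of Theorem~\ref{main:connected} that Theorem~\ref{thm:general} applies to $\Mb_g$. Using it over an algebraic closure of $K$, we find that the generic fibre of $Y_F$ is non-empty and connected.

The strata of $\cMb_{g,R}$ are smooth over $R$, so $F$ is the closure of its generic fibre. Since $\Mb_{g,R}$ is normal, the going-down theorem shows that the same is true for $Y_F$. Hence $Y_F$ is connected. It is proper over the complete local ring $R$, so its special fibre is non-empty and connected. Finally, $P(Z)$ is the preimage of this special fibre under the proper map $W\to Y$, whose fibres are connected.
\end{proof}

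Call a pair $(\Gamma,D)$ \emph{realizable in rank $r$} if it is the specialization of a smooth curve with an effective divisor of rank at least $r$. Put $\rho=g-(r+1)(g-d+r)$.

\begin{corollary}\label{cor:BN}
Suppose that $K$ has characteristic zero, with arbitrary residue characteristic. Let $r\geq0$, $g-d+r\geq0$ and $\rho\geq0$. Then there is a subset $\mathcal R^r_d\subseteq\Div^{trop}_{g,d}$ with the following properties.
\begin{enumerate}[(i)]
\item It is pure of dimension $3g-3+\rho+r$ and connected in codimension one.
\item All its points are realizable in rank $r$.
\item For $\Gamma$ outside a finite union of cells of positive codimension in $M_g^{trop}$, it contains every pair $(\Gamma,D)$ that is realizable in rank $r$.
\end{enumerate}
\end{corollary}

\begin{proof}
The locus of divisors of rank at least $r$ in $\cDiv_{g,d}$ has exactly one geometric irreducible component $Z$ that dominates $\cM_g$, and $\dim Z=3g-3+\rho+r$. This follows from \cite{Gie,FL} for $\rho\geq1$ and from \cite{EH} for $\rho=0$. Put $\mathcal R^r_d=\trop(Z)^{\leq1}$. Then (i) is Theorem~\ref{main:dominant}, and (ii) is clear.

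The other components lie over a proper closed subset of $\cM_g$. Its tropicalization has dimension at most $3g-4$ by Lemma~\ref{le:polyhedral}. The same bound holds for the locus of tropical curves with a vertex of positive weight. This gives (iii).
\end{proof}

If $K$ has positive characteristic, Theorem~\ref{main:dominant} still applies to each dominant geometric component separately.

\begin{example}\label{ex:genus2}
Vertices of weight one are needed in Theorem~\ref{main:dominant}. Over $\CC$, let $Z\subset\cDiv_{2,63}$ be the locus of divisors $\sum_{i=1}^6 2^{i-1}w_i$, where $w_1,\dots,w_6$ are the Weierstrass points in any order. It is irreducible, since it is parametrized by $M_{0,6}$. The multiplicities allow us to read off from the tropical divisor where each $w_i$ specializes.

There are three stable graphs of genus two with all weights zero. On the theta graph, two Weierstrass points specialize to the midpoint of each edge. On the figure eight and on the dumbbell, two specialize to the midpoint of each loop, and the remaining two specialize to vertices. In each case we obtain a partition of $\{1,\dots,6\}$ into three pairs. Contracting an edge that is not a loop preserves this partition, and all $15$ partitions occur. Hence the part of $\trop(Z)$ with all weights zero has at least $15$ connected components.
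\end{example}

\subsection{Strata of abelian differentials}

\begin{proof}[Proof of Theorem~\ref{main:strata}]
Replace $\cQ$ by a component of the stratum with labelled zeros that lies above it, and let $\Xi$ be its multi-scale compactification. We compose $\Xi\to\cMb_{g,n}$ with Hassett's reduction morphism and repeat the $i$-th point $m_i$ times. This gives a morphism
\[
\varphi\colon\Xi\longrightarrow\cMb_{g,\epsilon^{2g-2}}.
\]
Let $Z$ be the closure of $\varphi(\cQ)$ in $\cC_g^{2g-2}$. It has dimension $2g-2+n$, and by Lemma~\ref{le:polyhedral} its tropicalization $T$ maps onto $\trop(\cQ)$.

After base change to $\CC(\!(t)\!)$, the special fibre $W_k$ is the normalization of the coarse space of $\varphi(\Xi)$. Since $\Xi$ is normal, it surjects onto $W_k$. The preimage of $F$ in $\Xi$ is a closed union of strata, and by Proposition~\ref{prop:multiscale}(iii) it contains all strata of dimension at most one. By Proposition~\ref{prop:multiscale}(ii) and Theorem~\ref{thm:general} it is connected. Hence so is its image $P(Z)$. By Proposition~\ref{prop:trop}, the set $T^{\leq1}$ is pure of dimension $2g-2+n$ and connected in codimension one.

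It remains to see that $T$ is the closure of $T^{\leq1}$. As in Lemma~\ref{le:polyhedral}, the closed set $T$ is the image of the cone complex of $\Xi$ under a continuous map. By Proposition~\ref{prop:multiscale}(i), every cone of this complex is a face of the cone of a zero-dimensional stratum. By Proposition~\ref{prop:multiscale}(iii), the interior of the latter cone maps to $T^{\leq1}$. Thus $T^{\leq1}$ is dense in $T$.

Finally, the principal stratum is dense in the irreducible stack $\PP\Omega\cM_g$. By Lemma~\ref{le:polyhedral} the two have the same realizability locus, which proves the statement on the Hodge bundle.
\end{proof}

\subsection{Algorithmic aspects}
Connectedness in codimension one is what allows a tropical variety to be computed by traversal, starting from one maximal cell and passing repeatedly to its neighbours \cite{BJSST}. By Theorem~\ref{main:strata}, such a traversal finds every maximal cone of the realizability locus in the Hodge bundle. One therefore need not list all enhanced level graphs, as is done in \cite[Section~6.4]{MUW}.

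Corollary~\ref{cor:BN} gives the same guarantee in every rank, and realizable divisors to start from are known on the chain of loops \cite{CJP}. What is missing in higher rank is a combinatorial rule for the neighbours of a given cell.

\end{document}
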